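# The exact positivity threshold of the Guyon–Lekeufack volatility model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for nonnegative volatility in the Guyon–Lekeufack model with a completely monotone return kernel, which may be singular. There is a deterministic critical time $T^*\in[0,\infty]$. Before $T^*$, volatility is nonnegative and the price is a bounded martingale, whose exact upper endpoint we identify. After $T^*$, volatility is negative with positive probability and the price is a strict local martingale. For multi-exponential kernels this closes the gap between the necessary and the sufficient conditions of Guyon, Jeannin and Jourdain. We compute the threshold on the kernels explicitly for the four-factor model, for fractional kernels, and for power-law kernels with nonintegrable return memory.

## 1. The model and earlier results

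The model of Guyon and Lekeufack [GL] is $dS_t=S_t\sigma_t\,dW_t$, where

$$
\sigma_t=\beta_0+\beta_1\Big(g_1(t)+\int_0^tK_1(t-s)\sigma_s\,dW_s\Big)+\beta_2\Big(g_2(t)+\int_0^tK_2(s,t)\sigma_s^2\,ds\Big)^{1/2}. \tag{1}
$$

Here $S_0,\beta_0,\beta_2>0$ and $c:=-\beta_1>0$. Throughout we assume the following, for some $p>1$.

- The deterministic inputs $g_1$ and $g_2\ge0$ are continuous, and $\sigma_0>0$.
- The kernel $K_1\not\equiv0$ is completely monotone and belongs to $L^{2p}_{\rm loc}(\mathbb R_+)$.
- The kernel $K_2\ge0$ is either a convolution kernel $K_2(t-s)$ with $K_2\in L^p_{\rm loc}(\mathbb R_+)$, or is measurable, locally bounded and continuous in $t$.

For a completely monotone kernel $K_i$, let $\gamma_i$ be its slowest rate, that is, the bottom of the support of its Bernstein measure. Call $K_i$ *regular* if $K_i(0+)$ and $K_i'(0+)$ are finite. In that case put $k_i=K_i/K_i(0)$ and $\lambda_i=-k_i'(0)$. This is the effective rate $\lambda_{i,\rm eff}$ of [GJJ1].

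**Positivity.** For two single exponentials, $\lambda_2<2\lambda_1$ gives positivity [GL, NR]. Andrès and Jourdain [AJ] treated exponential-type $K_1$ with general $K_2$. They noted that no condition was available for the two power-law kernels used in [GL].

The best previous results are due to Guyon, Jeannin and Jourdain [GJJ1, Theorems 2 and 3, Proposition 3]. For finite sums of exponentials they prove:

- $2\gamma_1\ge\lambda_2$, together with an inequality on the initial factors, is sufficient for $\sigma\ge0$;
- $2\lambda_1\ge\lambda_2$, together with a weaker inequality on the initial factors, is necessary.

These conditions match only when $K_1$ is a single exponential. Their sufficient condition extends to regular integrable $K_1$. It excludes singular $K_1$, and for a power-law $K_1$ it forces $K_2$ to be nondecreasing in $t$.

**The price.** Let $\mathcal R$ be the resolvent of the first kind of $K_1$, the nonnegative measure with $K_1*\mathcal R=1$. By [GJJ1, Theorem 1], $S$ has an explicit deterministic upper bound on $[0,T]$ if $\sigma\ge0$ there and

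$$
\sup_{0\le u\le t\le T}\int_{[0,t-u]}K_2(u,t-s)\,\mathcal R(ds)<\infty. \tag{2}
$$

By [GJJ2, Corollary 2.6], nonnegative volatility implies martingality, and, for smooth kernels, negative volatility implies strict local martingality. The extension of the latter to rough kernels is described there as strongly expected.

## 2. New results

### 2.1 The general criterion

Let $\mathcal V$ be the set of nonnegative, locally bounded, measurable functions on $\mathbb R_+$. For $v\in\mathcal V$ put

$$
f_v(t)=\beta_0+\beta_1g_1(t)+\beta_2\Big(g_2(t)+\int_0^tK_2(s,t)v(s)\,ds\Big)^{1/2}.
$$

Define

$$
T^*=\sup\{T\ge0:\ \mathcal R*f_v\text{ is nondecreasing on }[0,T]\text{ for every }v\in\mathcal V\},
$$

$$
B(T)=\sup_{v\in\mathcal V}\Big\{\frac1c(\mathcal R*f_v)(T)-\frac12\int_0^Tv(s)\,ds\Big\}.
$$

**Theorem 1.** Let $0<T<\infty$.

(a) If $T\le T^*$, then almost surely $\sigma\ge0$ on $[0,T]$, and
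$$
\operatorname{ess\,sup}S_T=\operatorname{ess\,sup}\max_{t\le T}S_t=S_0e^{B(T)}.
$$
The number $B(T)$ is finite whenever $T<T^*$. It is also finite for $T=T^*$ if (2) holds.

(b) If $T>T^*$, then $\mathbb P(\sigma_T<0)>0$, the variable $S_T$ is unbounded, and $\mathbb ES_T<S_0$.

Thus volatility is nonnegative for all time if and only if $T^*=\infty$, and this holds if and only if $S$ is a martingale. The theorem replaces the price bound of [GJJ1] by the exact endpoint and removes hypothesis (2) before $T^*$. It also proves, for this model, the rough-kernel statement expected in [GJJ2].

The next three theorems evaluate the criterion. **In Theorems 2–4, $K_2\not\equiv0$ is a completely monotone convolution kernel.**

### 2.2 The threshold on the kernels

Call a locally integrable function $f$ *excessive* if $\mathcal R*f$ agrees almost everywhere with a nonnegative nondecreasing function. We use the same term on bounded intervals $[0,T]$. Call $(K_1,K_2)$ *compatible* if $\sqrt{K_2*v}$ is excessive on $\mathbb R_+$ for every $v\in\mathcal V$.

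We say that $(g_1,g_2)$ come from an *admissible history* if there are finite measures $\xi$ (signed) and $\eta\ge0$ on a bounded interval $[-H,0]$ such that

- $g_1=K_1*\xi$ and $g_2=K_2*\eta$ on $(0,\infty)$;
- $\beta_0+\beta_1K_1*\xi+\beta_2\sqrt{K_2*\eta}\ge0$ almost everywhere on $[-H,0]$.

For observed returns $r_j$ at times $t_j$, take $\xi=\sum r_j\delta_{t_j}$ and $\eta=\sum r_j^2\delta_{t_j}$. The second condition then says that the model's fitted volatility was nonnegative in the past.

A regular kernel has a completely monotone *memory function* $\ell_i$, determined by $k_i'+\lambda_ik_i=\ell_i*k_i$ (see Section 3). Put

$$
\mathcal A_if=f'+\lambda_if-\ell_i*f,\qquad \Delta=2\lambda_1-\lambda_2 .
$$

Below, $\mu$ ranges over finite nonnegative measures on $[0,t]$, and $(k_2*\mu)(s)=\int_{[0,s]}k_2(s-u)\,\mu(du)$. Define

$$
\kappa=\sup\big\{2(\ell_1*\sqrt V)(t)-(\ell_2*V)(t):\ t>0,\ V=k_2*\mu,\ V(t)=1\big\}. \tag{3}
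$$

For each $t$ this is a concave maximization. For $g\in C^1$ with $g\geq 0$, and $V=g+k_2*\mu$ with $V(t)>0$, put

$$
U=\mathcal A_2g+\ell_2*V,\qquad 
\mathcal D^g_t(\mu)=\frac{\Delta V(t)+U(t)}{2\sqrt{V(t)}}-(\ell_1*\sqrt V)(t). \tag{4}
$$

**Theorem 2.**

(a) If $T^*=\infty$, the kernels are compatible. The converse holds when the inputs come from an admissible history.

(b) For regular kernels, the following are equivalent:

1. The kernels are compatible.
2. $2\lambda_1-\lambda_2\ge\kappa$.
3. There is a measurable function $\pi>0$ with $\int_0^\infty\ell_1\pi<\infty$ and
$$
k_2'+\Big(2\lambda_1-\int_0^\infty\ell_1\pi\Big)k_2\ \ge\ (\ell_1/\pi)*k_2\quad\text{on }\mathbb R_+ . \tag{5}
$$

(c) For regular kernels and arbitrary inputs $g_1,g_2\in C^1$ with $g_2>0$,
$$
T^*=\inf\{t>0:\ \mathcal A_1(\beta_0+\beta_1g_1)(t)+\beta_2m(t)<0\},\qquad m(t):=\inf_\mu\mathcal D_t^{g_2}(\mu).
$$

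If $K_1$ is a single exponential, then $\ell_1=0$ and $\kappa=0$. Otherwise $\kappa>0$, as one sees by taking $\mu=\varepsilon\delta_0+(1-\varepsilon k_2(t))\delta_t$ with small $\varepsilon$ in (3). So the necessary rate condition of [GJJ1] is strictly strengthened whenever $K_1$ has two or more exponentials.

### 2.3 The four-factor model

Let each $K_i$ be a positive combination of two exponentials with rates $\bar\gamma_i>\gamma_i>0$. Taking Laplace transforms gives

$$
\ell_i(r)=a_ie^{-\alpha_ir},\qquad a_i=(\bar\gamma_i-\lambda_i)(\lambda_i-\gamma_i),\qquad \alpha_i=\bar\gamma_i+\gamma_i-\lambda_i .
$$

Put $\rho_0=2(\alpha_2-\alpha_1)$, $\rho=\min\{\rho_0,\gamma_2\}$ and $x_*=a_2/(\alpha_2-\rho)$. When $2\alpha_1>\gamma_2$, put $y_*=a_1/(\alpha_1-\rho/2)$.

**Theorem 3.**

(a) If $2\alpha_1\le\gamma_2$, then $\kappa=\infty$. Otherwise

$$
\kappa=\begin{cases}
y_*^2/x_* & \text{if } y_*\le x_*,\\[2pt]
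2y_*-x_* & \text{if } y_*>x_*\text{ and }\rho_0\ge\gamma_2,\\[2pt]
\displaystyle\sup_{t\ge0}\Big\{\frac{2y_*e^{-\alpha_1t}+2(\ell_1*\sqrt{V_*})(t)}{\sqrt{V_*(t)}}-\lambda_2-\frac{V_*'(t)}{V_*(t)}\Big\} & \text{if } y_*>x_*\text{ and }\rho_0<\gamma_2.
\end{cases}
$$

Here $V_*$ is the linear combination of $e^{-\gamma_2t}$ and $e^{-\bar\gamma_2t}$ with $V_*(0)=1$ and $V_*'(0)=x_*-\lambda_2$.

(b) Let $\Delta>0$, as is necessary for $T^*=\infty$. Let $g_2\not\equiv0$ be any nonnegative combination of $e^{-\gamma_2t}$ and $e^{-\bar\gamma_2t}$. Then the infimum $m(t)$ can be restricted to the following two-parameter family of piecewise elementary paths $V$. The path is continuous on $[0,t)$ and, for some $0\le s_1\le s_2\le t$:

- $V=g_2$ on $[0,s_1)$; if $s_1=0$, any value $V(0)\ge g_2(0)$ is allowed;
- $V'=-\rho_0V$ on $(s_1,s_2)$, subject to $U\le(\lambda_2-\rho_0)V$ there;
- $V'=U-\lambda_2V$ on $(s_2,t)$;
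- $V(t)=\max\{V(t-),\,U(t)/\Delta\}$.

Here $U'=a_2V-\alpha_2U$ and $U(0)=g_2'(0)+\lambda_2g_2(0)$.

Together with Theorem 2, part (a) decides positivity in the four-factor model for admissible histories. Part (b) decides it for arbitrary initial factors.

### 2.4 Further explicit cases

The kernels may now be singular. Recall that $f_0=\beta_0+\beta_1g_1+\beta_2\sqrt{g_2}$.

**Theorem 4.**

(a) Suppose that $e^{\theta t}K_2(t)$ is excessive for some $\theta\in[0,\gamma_1]$. This holds with $\theta=0$ if $K_2/K_1$ is nondecreasing. Then the kernels are compatible. If also $e^{2\theta t}g_2(t)$ is nonincreasing, then
$$
T^*=\sup\{T:\ \mathcal R*f_0\text{ is nondecreasing on }[0,T]\}.
$$

(b) If $K_2$ is a single exponential, the kernels are compatible if and only if $\gamma_2\le2\gamma_1$. In that case (a) applies with $\theta=\gamma_2/2$.

(c) If $\int_0^\infty K_1=\infty$, the kernels are compatible if and only if $K_2$ is excessive.

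(d) Let $K_i(t)\propto(t+\delta_i)^{-\nu_i}$ with $\delta_i,\nu_i>0$. The conditions
$$
\nu_2\le\nu_1,\qquad \nu_2/\delta_2\le\nu_1/\delta_1
$$
are sufficient for compatibility. They are also necessary if $\nu_1\le1$. If $\nu_1>1$, then $\nu_2\le2\nu_1-1$ is necessary.

(e) Let $K_i(t)\propto t^{-\nu_i}$ with $0<\nu_1<\frac12$ and $0<\nu_2<1$. The kernels are compatible if and only if $\nu_2\le\nu_1$. If $\nu_2>\nu_1$, then $T^*=0$ for all inputs.

**Sources of the methods.** From [GJJ1] we take the resolvent identity for the log-price, the semimartingale and Grönwall argument for regular kernels, and the use of short bursts of volatility. Excessive inputs are closely related to the admissible input curves of [AE]. For nonnegativity with deterministic inputs, see [ALP, CF]. Our steering lemma uses strong feedback and Girsanov's theorem, in the spirit of [Ha]. It replaces support theorems such as [Ka], which need regular kernels. Strict local martingality is obtained by a blow-up argument, as in [Ga].

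## 3. Preliminaries

Write $K=K_1$. The letter $C$ denotes constants that may change from line to line.

We use two classical facts about a nonzero, locally integrable, completely monotone kernel [GLS, Chapter 5, Theorems 3.1 and 5.4].

- Its resolvent of the first kind is $\mathcal R=K(0+)^{-1}\delta_0+R(t)\,dt$, with $R$ completely monotone and locally integrable.
- For $n>0$, the solution $r_n$ of $r_n+nK*r_n=nK$ is nonnegative and integrable.

The Laplace transforms satisfy $z\hat{\mathcal R}(z)=1/\hat K(z)$ and $\hat r_n=n\hat K/(1+n\hat K)$. Consequently

$$
R(\infty)=\Big(\int_0^\infty K\Big)^{-1},\qquad \int_0^\infty r_n\le1,\qquad \lim_{n\to\infty}\int_0^\delta r_n=1\quad(\delta>0). \tag{6}
$$

If $K$ is regular, put $q=K(0)R$. The identity $k+k*q=1$ gives $q(0+)=\lambda$. Hence $\ell=-q'$ is completely monotone, $\int_0^\infty\ell\le\lambda$, and

$$
K(0)(\mathcal R*f)(t)=f(t)+\int_0^t(\lambda f-\ell*f)(s)\,ds. \tag{7}
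$$

In particular $\mathcal Ak=0$. For locally absolutely continuous $f$ we get $K(0)(\mathcal R*f)'=\mathcal Af$ and $f=f(0)k+k*\mathcal Af$.

**Lemma 5.** Excessive functions form a convex cone that is closed in $L^1_{\rm loc}$. The following are equivalent:

1. $f$ is excessive.
2. $f=K*b$ almost everywhere, for a nonnegative locally finite measure $b$.
3. $r_n*f\le f$ almost everywhere, for every $n$.

*Proof.* The first assertion holds because convolution with $\mathcal R$ is continuous on $L^1_{\rm loc}$. The identity $\mathcal R*f=b([0,\cdot])$ is equivalent to $f=K*b$, so (1) and (2) are equivalent. Under (2), $f-r_n*f=n^{-1}r_n*b\ge0$. Under (3), the function $r_n*f=K*\big(n(f-r_n*f)\big)$ is excessive, and it converges to $f$ in $L^1_{\rm loc}$ by (6). ∎

For continuous $f$, the monotonicity of $\mathcal R*f$ and the inequality in (3) hold everywhere.

Our assumptions on $K_2$ have two consequences on each interval $[0,T]$. First, $K_2(s,t)\le\bar K(t-s)$ for some $\bar K\in L^p(0,T)$. Second, the map $t\mapsto K_2(\cdot,t)1_{[0,t]}$ is continuous into $L^p(0,T)$. In particular,

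$$
\int_0^tf_v^2\le C\Big(1+\int_0^tv\Big),\qquad t\le T,\ v\in\mathcal V. \tag{8}
$$

**Lemma 6.** Equation (1) has a unique continuous adapted solution. For every $j<\infty$, both $\sup_{t\le T}\mathbb E|\sigma_t|^j$ and $\mathbb E\sup_{t\le T}|f_{\sigma^2}(t)|^j$ are finite.

This is essentially [AJ, Theorem 1]. We include a proof that also allows $g_2$ to vanish.

*Proof.* Let $\Phi(\sigma)$ denote the right side of (1). The triangle inequality in $\mathbb R\oplus L^2(K_2(s,t)ds)$ gives
$$
|f_{x^2}(t)-f_{y^2}(t)|^2\le\beta_2^2\int_0^tK_2(s,t)(x_s-y_s)^2ds .
$$
For $j\ge2$, the Burkholder–Davis–Gundy and Minkowski inequalities then yield
$$
\|\Phi(x)_t-\Phi(y)_t\|_{L^j}^2\le C\int_0^t(\bar K+K^2)(t-s)\,\|x_s-y_s\|_{L^j}^2\,ds .
$$
So $\Phi$ is a contraction for the norm $\sup_{t\le T}e^{-\theta t}\|x_t\|_{L^j}$ when $\theta$ is large. The same estimate, after stopping, gives uniqueness among continuous solutions.

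Since $K$ is nonnegative and nonincreasing,
$$
\int_0^hK^2+\int_0^T\big(K(u)-K(u+h)\big)^2du\le2\int_0^hK^2\le Ch^{1-1/p}. \tag{9}
$$
Kolmogorov's criterion makes the stochastic convolution continuous. Hölder's inequality with exponents $p$ and $p/(p-1)$ gives the continuity of $f_{\sigma^2}$ and the bound on its supremum. ∎

For a continuous path $x$, put
$$
I_t(x)=c^{-1}\big(\mathcal R*(f_{x^2}-x)\big)(t).
$$
This functional is continuous on $C[0,t]$. The stochastic Fubini identity $\mathcal R*(K*dM)=M$ ([ALP, Lemma 2.6], as used in [GJJ1]) gives

$$
M_t:=\int_0^t\sigma_s\,dW_s=I_t(\sigma),\qquad \log\frac{S_t}{S_0}=I_t(\sigma)-\frac12\int_0^t\sigma_s^2\,ds. \tag{10}
$$

## 4. Proof of Theorem 1

### 4.1 Volatility is nonnegative up to $T^*$

Let $T\le T^*$ and $F=f_{\sigma^2}$. On $[0,T]$ the process $\mathcal R*F$ is continuous, adapted, nonnegative and nondecreasing. Write it as $b([0,t])$, so that $F=K*b$ almost everywhere.

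The kernel $K_\varepsilon=K(\cdot+\varepsilon)$ is regular. Denote its effective rate and memory function by $\lambda$ and $\ell$. Put $F^\varepsilon=K_\varepsilon*b$. Then $0\le F^\varepsilon\le F$, and $F^\varepsilon\uparrow F$ almost everywhere as $\varepsilon\downarrow0$. As in Lemma 6, the linear equation
$$
X_t=F^\varepsilon_t-c\int_0^tK_\varepsilon(t-s)X_s\,dW_s
$$
has a continuous solution. Convolving with the resolvent of $K_\varepsilon$ and using (7),
$$
X_t+\int_0^t(\lambda X-\ell*X)(s)\,ds=K_\varepsilon(0)\Big(b([0,t])-c\int_0^tX_s\,dW_s\Big).
$$
Let $Z>0$ solve $dZ=-\lambda Z\,dt-cK_\varepsilon(0)Z\,dW$ with $Z_0=1$. Itô's formula gives
$$
\frac{X_t}{Z_t}=K_\varepsilon(0)\int_{[0,t]}\frac{b(ds)}{Z_s}+\int_0^t\frac{(\ell*X)(s)}{Z_s}\,ds .
$$
Hence $X_t^-\le\lambda\,\frac{\max Z}{\min Z}\int_0^tX_s^-\,ds$, with the extrema taken over $[0,T]$. Grönwall's lemma gives $X\ge0$.

Now let $d(t)=\mathbb E|X_t-\sigma_t|^2$. By Itô's isometry,
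$$
d(t)\le3\,\mathbb E|F_t^\varepsilon-F_t|^2+C\|K-K_\varepsilon\|_{L^2(0,T)}^2+3c^2(K^2*d)(t).
$$
Choose $\theta$ with $3c^2\int_0^Te^{-\theta t}K(t)^2dt\le\frac12$. Multiply by $e^{-\theta t}$ and integrate. Dominated convergence shows that $\int_0^Td\to0$ as $\varepsilon\to0$. Since $\sigma$ is continuous, $\sigma\ge0$ on $[0,T]$ almost surely.

### 4.2 Two lemmas on reachable paths

Let $\Sigma_t\subset C[0,t]$ be the support of the law of $\sigma|_{[0,t]}$. In particular $\Sigma_0=\{\sigma_0\}$.

**Lemma 7 (steering).** Let $0\le t_0<T$ and $x\in C[0,T]$, with $x|_{[0,t_0]}\in\Sigma_{t_0}$.

(i) If $x$ has no zero on $[t_0,T]$, then $x\in\Sigma_T$.

(ii) If $x=0$ on $[t_0,T]$, and $\sigma\ge0$ on $[0,T]$ almost surely, then $I_T(x)\ge I_{t_0}(x)$.

*Proof.* Fix $\varepsilon>0$, with $2\varepsilon<\min_{[t_0,T]}|x|$ in case (i). Put $e=\sigma-x$. The event $E=\{\max_{[0,t_0]}|e|\le\varepsilon\}$ has positive probability. Define
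$$
\tau=T\wedge\inf\{t\ge t_0:|e_t|\ge2\varepsilon\},\qquad u_t=\frac nc\,\frac{e_t}{\sigma_t}\,1_E\,1_{(t_0,\tau]}(t),
$$
where $e_t/\sigma_t$ is read as $1$ in case (ii). For each $n$, the process $u$ is bounded. Let $\mathbb Q_n\ll\mathbb P$ have density
$$
\frac{1_E}{\mathbb P(E)}\exp\Big(\int_0^Tu\,dW-\frac12\int_0^Tu^2dt\Big).
$$
Under $\mathbb Q_n$, the process $W^n_t=W_t-W_{t_0}-\int_{t_0}^tu_s\,ds$ is a Brownian motion on $[t_0,T]$. For $t\in[t_0,\tau]$,
$$
e_t=X_t-n\int_{t_0}^tK(t-s)e_s\,ds, \tag{11}
$$
where, for $t\in[t_0,T]$,
$$
X_t=f_{\sigma^21_{[0,\tau]}}(t)-x_t-c\int_0^{t_0}K(t-s)\sigma_s\,dW_s-c\int_{t_0}^tK(t-s)\sigma_s1_{\{s\le\tau\}}\,dW^n_s .
$$

The laws of $X$ under $\mathbb Q_n$ are tight in $C[t_0,T]$. Indeed, $|\sigma|\le\|x\|_\infty+2\varepsilon$ up to time $\tau$ on $E$. So the first term lies in a fixed compact set, by the Arzelà–Ascoli theorem. The first stochastic integral is a continuous, $\mathcal F_{t_0}$-measurable path whose law does not depend on $n$. The last term is tight by (9) and Kolmogorov's criterion.

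Solving (11) gives $e_t=X_t-\int_{t_0}^tr_n(t-s)X_s\,ds$ on $[t_0,\tau]$. Split $X$ into the constant $X_{t_0}=e_{t_0}$ and the remainder $X-X_{t_0}$, extended by zero before $t_0$. Since $r_n\ge0$ and $\int r_n\le1$, for every $\delta>0$ we obtain
$$
\max_{[t_0,\tau]}|e|\le\varepsilon+\sup_{|s-t|\le\delta}|X_s-X_t|+4\|X\|_\infty\Big(1-\int_0^\delta r_n\Big).
$$
By tightness and (6), $\max_{[t_0,\tau]}|e|<2\varepsilon$ with $\mathbb Q_n$-probability tending to one. On this event $\tau=T$. Therefore
$$
\mathbb Q_n\Big(\max_{[0,T]}|\sigma-x|<2\varepsilon\Big)\longrightarrow1, \tag{12}
$$
which proves (i).

In case (ii), $\sigma u\ge0$. On $\{\tau=T\}$ this gives
$$
M_T-M_{t_0}\ge\int_{t_0}^\tau\sigma_s\,dW^n_s .
$$
The right side has second moment at most $4\varepsilon^2T$. So it is at least $-4\varepsilon\sqrt T$ with $\mathbb Q_n$-probability at least $3/4$. By (10) and (12), there is a continuous path $y$ with $\|y-x\|_\infty<2\varepsilon$ and $I_T(y)-I_{t_0}(y)\ge-4\varepsilon\sqrt T$. Let $\varepsilon\to0$. ∎

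Apply (i) with $t_0=0$ and take closures. This gives
$$
\mathcal P_T:=\{x\in C[0,T]:\ x\ge0,\ x_0=\sigma_0\}\subset\Sigma_T. \tag{13}
$$

**Lemma 8 (oscillation).** Let $0<t_0\le T$, and let $v\in\mathcal V$ vanish after $t_0$. There are paths $x^j\in\mathcal P_T$, vanishing on $[t_0,T]$, such that
$$
\int_0^T(x^j)^2\to\int_0^Tv,\qquad I_t(x^j)\to c^{-1}(\mathcal R*f_v)(t)\quad\text{for }t\in\{t_0,T\}.
$$

*Proof.* Let $\chi$ be the $1$-periodic function equal to $\varepsilon^{-1/2}$ on $[0,\varepsilon)$ and to $0$ on $[\varepsilon,1)$. Put $y_j(s)=\sqrt{v(s)}\,\chi(js)1_{\{s<t_0\}}$.

As $j\to\infty$, we have $y_j^2\to v$ and $y_j\to\sqrt{\varepsilon v}$ weak-$*$ in $L^\infty(0,T)$. Hence $\int y_j^2\to\int v$, and $f_{y_j^2}\to f_v$ pointwise and boundedly. For $t\ge t_0$ the atom of $\mathcal R$ does not contribute to $(\mathcal R*y_j)(t)$, so this quantity tends to $\sqrt\varepsilon\,(R*\sqrt v)(t)$.

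Each $y_j$ is a bounded almost-everywhere limit of paths in $\mathcal P_T$ that vanish on $[t_0,T]$. All the quantities above converge along such an approximation. Letting $\varepsilon\to0$ along a diagonal sequence proves the lemma. ∎

### 4.3 The condition $T\le T^*$ is necessary

Suppose $\sigma\ge0$ on $[0,T]$ almost surely. Let $v\in\mathcal V$ and $0<t_0<t_1\le T$, and put $w=v1_{[0,t_0]}$. Take the paths given by Lemma 8 for $w$ on $[0,t_1]$. By (13), Lemma 7(ii) applies to each of them. In the limit, $(\mathcal R*f_w)(t_1)\ge(\mathcal R*f_w)(t_0)$.

We have $f_v\ge f_w$, with equality on $[0,t_0]$. Therefore
$$
(\mathcal R*f_v)(t_1)\ge(\mathcal R*f_w)(t_1)\ge(\mathcal R*f_w)(t_0)=(\mathcal R*f_v)(t_0).
$$
By continuity this also holds for $t_0=0$. Hence $T\le T^*$.

### 4.4 The upper endpoint of the price

Let $t\le T\le T^*$ and $w=\sigma^21_{[0,t]}$. By (10), the nonnegativity of $\sigma$ and the monotonicity of $\mathcal R*f_w$,
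$$
\log\frac{S_t}{S_0}\le\frac1c(\mathcal R*f_w)(T)-\frac12\int_0^Tw\le B(T).
$$
Conversely, (10) and (13) show that the essential supremum of $\log(S_T/S_0)$ is at least $I_T(x)-\frac12\int_0^Tx^2$ for every $x\in\mathcal P_T$. By Lemma 8 with $t_0=T$, it is at least $B(T)$.

If $T<T^*$, choose $T'\in(T,T^*)$. For $v\in\mathcal V$ and $w=v1_{[0,T]}$, monotonicity, Young's inequality and (8) give
$$
(\mathcal R*f_v)(T)\le\frac1{T'-T}\int_T^{T'}(\mathcal R*f_w)(t)\,dt\le C\Big(1+\int_0^Tv\Big)^{1/2}.
$$
Thus $B(T)<\infty$. Under (2), the same bound on $(\mathcal R*f_v)(T)$ follows from the Cauchy–Schwarz inequality and Tonelli's theorem, as in [GJJ1]. This proves (a).

### 4.5 After the critical time

Let $T>T^*$. By Section 4.3 and continuity, there are $t_0<T$ and $x\in\Sigma_{t_0}$ with $x_{t_0}<0$. Fix $t\in(t_0,T]$ and extend $x$ to $[0,t]$ by the constant $x_{t_0}$. Lemma 7(i) gives $x\in\Sigma_t$, so $\mathbb P(\sigma_t<0)>0$.

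*The price is unbounded.* Let $z\ge0$ be continuous, compactly supported in $(t_0,t]$, with $\|z\|_{L^2}\le1$. Again $x-z\in\Sigma_t$. Since $f_{(x-z)^2}\ge\beta_0+\beta_1g_1$,
$$
I_t(x-z)-\frac12\int_0^t(x-z)^2\ge\frac1c(\mathcal R*z)(t)-C,
$$
with $C$ independent of $z$.

Suppose $(\mathcal R*z)(t)$ were bounded over all such $z$. By the Riesz representation theorem, $\mathcal R$ would have a square-integrable density on $[0,t-t_0)$. We would then have
$$
1=(K*\mathcal R)(s)\le\|K\|_{L^2(0,s)}\|R\|_{L^2(0,s)}\to0\qquad(s\downarrow0),
$$
which is impossible. By (10), $S_t$ is unbounded for every $t\in(t_0,T]$.

*The price is not a martingale.* Put $A_t=\int_0^t\sigma_s^2\,ds$. By (10), Young's inequality and (8), there is a deterministic constant $C_0$ such that, almost surely,
$$
\int_0^tM_s^2\,ds\le C_0\big(1+\tfrac12A_t\big),\qquad t\le T. \tag{14}
$$

Suppose $\mathbb ES_T=S_0$, so that $S$ is a martingale on $[0,T]$. Fix $t_1\in(t_0,T)$ and $L\ge1$. The event $\{S_{t_1}>S_0e^L\}$ has positive probability. On this event, apply optional stopping at the first time after $t_1$ at which $S$ equals $S_0e^L$. It shows that, with positive probability, $S$ stays above $S_0e^L$ throughout $[t_1,T]$.

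On such a path, $M_t\ge\varphi(t):=L+\frac12A_t$ for $t\in[t_1,T]$. Put $J(t)=\int_{t_1}^t\varphi^2$. By (14), $J\le C_0\varphi$, so $J'\ge J^2/C_0^2$. Let $h=(T-t_1)/2$. Integrating $J'/J^2$ over $[t_1+h,T]$ gives
$$
\frac h{C_0^2}\le\frac1{J(t_1+h)}\le\frac1{L^2h}.
$$
This is false for large $L$. Hence $\mathbb ES_T<S_0$, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Mollifying a nonnegative measure $\mu$ gives functions $v_j\in\mathcal V$ with $K_2*v_j\to K_2*\mu$ in $L^1_{\rm loc}$. Since the excessive cone is closed, we may allow measures in place of $v$ in the definitions of $T^*$ and of compatibility.

### Part (a)

As $A\to\infty$, $f_{Av}/\sqrt A\to\beta_2\sqrt{K_2*v}$ locally uniformly. Thus
$$
\sqrt{K_2*v}\ \text{ is excessive on }[0,T]\text{ for every finite }T\le T^*. \tag{15}
$$
This proves the first assertion.

Conversely, assume compatibility and an admissible history. Start all convolutions at $-H$, and put
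$$
F=\beta_0+\beta_2\sqrt{K_2*(\eta+v\,ds)}+\beta_1K*\xi\quad\text{on }[-H,\infty).
$$
The first two terms are excessive. The convolution of the third term with $\mathcal R$ is $\beta_1\xi([-H,t])$, which is constant for $t\ge0$. So $\mathcal R*F$ agrees almost everywhere on $(0,\infty)$ with a nondecreasing function. Since $F=f_v$ on $(0,\infty)$,
$$
(\mathcal R*f_v)(t)=(\mathcal R*F)(t)-\int_{-H}^0R(t-s)F(s)\,ds,\qquad t>0.
$$
The last integral is nonincreasing in $t$, because $R$ is nonincreasing and $F\ge0$ on $[-H,0]$. Hence $T^*=\infty$.

### Part (c), and the equivalence of (1) and (2) in part (b)

Let $V=g+k_2*\mu$. Because $\mathcal A_2k_2=0$,
$$
dV=(U-\lambda_2V)\,ds+d\mu. \tag{16}
$$
Together with (7), this has two consequences at times $t$ with $V(t)>0$.

- If $\mu$ has no mass after $t$, the right derivative of $K_1(0)\,\mathcal R*\sqrt V$ at $t$ is $\mathcal D_t^g(\mu)$.
- If $\mu=v\,ds$, then for almost every such $t$ the derivative is
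$$
\mathcal D_t^g(\mu|_{[0,t]})+\frac{v(t)}{2\sqrt{V(t)}}\ \ge\ \mathcal D_t^g(\mu|_{[0,t]}).
$$

Take $g=g_2$. The first statement shows that $\mathcal A_1(\beta_0+\beta_1g_1)+\beta_2m\ge0$ on $(0,T^*)$. The second shows that this inequality on $(0,T)$ implies $T\le T^*$. This proves (c).

Take $g=0$. For $\mu=v\,ds$, the continuous function $\sqrt V$ vanishes on an initial interval and is positive and locally absolutely continuous afterwards. So the same two statements show that compatibility is equivalent to $\mathcal D_t^0(\mu)\ge0$ for all $t$ and all $\mu\ne0$. By homogeneity we may assume $V(t)=1$, and the condition becomes $\Delta\ge\kappa$.

### The equivalence of (2) and (3) in part (b)

We need a first-order condition, which is also used in Section 6.

**Lemma 9.** Assume $\ell_1>0$. Fix $t>0$ and $a>g(t)$. Then $\mathcal D_t^g$ has a minimizer $\mu$ among the measures with $V(t)=a$. Put $w(r)=V(t-r)/a$ and $\phi=\ell_1/\sqrt w$. Then $w>0$ almost everywhere, and there is a constant $\vartheta$ such that
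$$
\psi:=\vartheta k_2+(\ell_2-\phi)*k_2\ge0\ \text{ on }[0,t],\qquad \int_{[0,t]}\psi(t-s)\,\mu(ds)=0 .
$$

*Proof.* The constraint set is weakly compact, since $k_2$ is continuous and bounded away from zero on $[0,t]$. Weak convergence of measures implies bounded almost-everywhere convergence of $V$. So $\mathcal D^g_t$ is continuous on this set, and a minimizer exists.

Up to an additive constant and a positive factor, the objective is the convex functional $\int_0^t(\ell_2w-2\ell_1\sqrt w)\,dr$. For $u\in[0,t]$, differentiate along the segment from $\mu$ to the feasible measure $(a-g(t))\,\delta_{t-u}/k_2(u)$. The difference quotients converge monotonically, so we may differentiate under the integral.

If $w$ vanished on a set of positive measure, the derivative for $u=t$ would be $-\infty$, contradicting minimality. With $G=(\ell_2-\phi)*k_2$, nonnegativity of the derivative reads
$$
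(a-g(t))\frac{G(u)}{k_2(u)}\ \ge\ \int G(t-s)\,\mu(ds)=\int_0^t(\ell_2-\phi)(r)\,(k_2*\mu)(t-r)\,dr .
$$
The right side is finite because $(k_2*\mu)(t-r)\le aw(r)$. Take $\vartheta$ to be minus the right side divided by $a-g(t)$. ∎

Since $\mathcal A_2k_2=0$, inequality (5) is the same as
$$
\Big(\int_0^\infty\ell_1\pi\Big)k_2+(\ell_1/\pi-\ell_2)*k_2\le\Delta k_2. \tag{17}
$$

Assume (17). Convolve it with $\mu$ and evaluate at a time $t$ with $V(t)=(k_2*\mu)(t)=1$. The inequality $2\sqrt{V(t-r)}\le\pi(r)+V(t-r)/\pi(r)$ then gives $\kappa\le\Delta$.

Conversely, assume $\kappa\le\Delta$. If $\ell_1\equiv0$, then $\Delta\ge0$ and (17) is immediate. Otherwise $\ell_1>0$ everywhere. Apply Lemma 9 with $g=0$ and $a=1$. Then $\vartheta=\int_0^t(\ell_1\sqrt w-\ell_2w)$, so
$$
\vartheta+\int_0^t\ell_1\sqrt w\le\kappa\le\Delta .
$$
Thus $\pi=\sqrt w\,1_{[0,t]}$ satisfies (17) on $[0,t]$.

Let $\mathcal C_t$ be the set of nonnegative $\varphi\in L^2(\ell_1(r)\,dr)$ such that $\pi=\varphi^2$ satisfies (17) on $[0,t]$. We have just shown that it is nonempty. It is convex, because $\varphi^2$ and $\varphi^{-2}$ are convex in $\varphi$. It is closed by Fatou's lemma, and bounded by (17) at the origin. The sets $\mathcal C_t$ are therefore weakly compact, and they decrease in $t$. They have a common point, which is positive almost everywhere and gives (17) on $\mathbb R_+$. ∎

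## 6. Proof of Theorem 3

### Part (a)

For $V=k_2*\mu$, put
$$
U=\ell_2*V,\qquad Y=\ell_1*\sqrt V,\qquad x=U/V,\qquad y=Y/\sqrt V .
$$
Then $\kappa$ is the supremum of $2y-x$ over all times and all $\mu$. We have $U'=a_2V-\alpha_2U$ and $Y'=a_1\sqrt V-\alpha_1Y$. On intervals without mass, (16) gives the *free flow*
$$
x'=P(x):=(x_+-x)(x+\bar\gamma_2-\lambda_2),\qquad y'=a_1-\Big(\alpha_1+\frac{x-\lambda_2}2\Big)y, \tag{18}
$$
where $x_+=\lambda_2-\gamma_2=a_2/(\alpha_2-\gamma_2)$. Note that $x_*\le x_+$. An atom of $\mu$ maps $(x,y)$ to $(\theta^2x,\theta y)$, and every $\theta\in(0,1)$ can be obtained in this way.

The expression in braces in the theorem is $2y-x$ along the free flow started at $(x_*,y_*)$. If $\rho_0\ge\gamma_2$, that point is stationary. So the last two cases of the theorem both say that $\kappa$ is the supremum of $2y-x$ along this flow.

*Lower bound.* Take $V(s)=e^{-\rho s}$. Then
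$$
x(s)=a_2\int_0^se^{-(\alpha_2-\rho)r}dr\uparrow x_*,\qquad y(s)=a_1\int_0^se^{-(\alpha_1-\rho/2)r}dr .
$$
Since $x\le x_+\le\lambda_2-\rho$, we have $\mathcal A_2V=(\lambda_2-\rho-x)V\ge0$. Hence $V=k_2*\mu$ for the nonnegative measure $\mu=\delta_0+\mathcal A_2V\,ds$.

If $2\alpha_1\le\gamma_2$, then $\rho_0\ge2\alpha_2-\gamma_2>\gamma_2$, so $\rho=\gamma_2$ and $y(s)\to\infty$. Thus $\kappa=\infty$.

Otherwise $(x(s),y(s))\to(x_*,y_*)$. If $y_*\le x_*$, a final atom with $\theta=y_*/x_*$ gives $\kappa\ge y_*^2/x_*$ in the limit. If $y_*>x_*$, follow the free flow instead and use its continuity in the starting point.

*Upper bound.* Let $2\alpha_1>\gamma_2$. By weak continuity it suffices to consider finitely supported $\mu$. At the first atom $x=y=0$, and afterwards $0<x<x_+$.

The quantity $z=y/\sqrt x=Y/\sqrt U$ is unchanged by later atoms, and it tends to $0$ as time decreases to the first atom. Between atoms,
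$$
z'=\omega(x)\big(\zeta(x)-z\big),\qquad \omega(x)=\alpha_1-\frac{\alpha_2}2+\frac{a_2}{2x},\qquad \zeta(x)=\frac{a_1}{\sqrt x\,\omega(x)} .
$$
On $(0,x_+]$ we have $\omega\ge\alpha_1-\gamma_2/2>0$. The derivative $\zeta'$ has the sign of $a_2-(2\alpha_1-\alpha_2)x$. Hence $\zeta$ increases on $(0,x_*]$ and decreases on $[x_*,x_+]$. Its maximum is $z_*=\zeta(x_*)=y_*/\sqrt{x_*}$.

Define $\Psi=z_*$ on $(0,x_*]$. If $x_*<x_+$, continue $\Psi$ on $[x_*,x_+)$ as the solution of $P\Psi'=\omega(\zeta-\Psi)$. Its graph there is the free orbit from $(x_*,z_*)$. On that interval
$$
(\Psi-\zeta)'=-\frac\omega P(\Psi-\zeta)-\zeta',\qquad \zeta'\le0,\qquad \Psi(x_*)=\zeta(x_*).
$$
So $\Psi\ge\zeta$, and therefore $\Psi'\le0$. Thus $\Psi$ is a nonincreasing $C^1$ function on $(0,x_+)$, and $P\Psi'\ge\omega(\zeta-\Psi)$ everywhere.

It follows that $z\le\Psi(x)$ at all times. This holds just after the first atom. The free flow preserves it, because
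$$
(z-\Psi(x))'\le-\omega(x)\,(z-\Psi(x)).
$$
Atoms preserve it, because they lower $x$ and leave $z$ unchanged.

Consequently $2y-x\le2\Psi(x)\sqrt x-x$. In all cases this is at most $z_*^2=y_*^2/x_*$, which settles the case $y_*\le x_*$.

If $y_*>x_*$, then $x_*<z_*^2$, so $2z_*\sqrt x-x$ increases on $(0,x_*]$. The supremum of $2\Psi(x)\sqrt x-x$ is therefore its supremum along the free orbit from $(x_*,y_*)$. This matches the lower bound.

### Part (b)

Write $\partial$ for differentiation. We have $(\partial+\alpha_2)\mathcal A_2=(\partial+\gamma_2)(\partial+\bar\gamma_2)$, and this operator annihilates $g_2$. This gives the stated equation for $U$. By (16), every path in the stated family comes from a nonnegative measure.

It remains to show that the minimizers have this form. If $V(t)=g_2(t)$, then $\mu=0$, which satisfies the first three conditions with $s_1=s_2=0$. For $a>g_2(t)$, take $\mu,w,\phi,\psi$ from Lemma 9. Now $\phi$ is bounded, so $\psi$ is Lipschitz, with
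$$
\psi'=-\lambda_2\psi+\ell_2*\psi+\ell_2-\phi. \tag{19}
$$

*There are no atoms in $(0,t)$.* An atom at $t-u$ would force $\psi(u)=0$. It would also make $\phi$ jump upwards at $u$, so that $\psi'(u+)<\psi'(u-)$. This is impossible at an interior minimum. Hence $V$ is continuous on $[0,t)$ and $\psi\in C^1(0,t)$.

*The zeros of $\psi$ in $(0,t]$ form an interval, possibly empty.* Otherwise there are zeros $0<u_1<u_2\le t$ with $\psi>0$ between them, and $\psi'(u_1)=0$. The measure $\mu$ has no mass on the corresponding time interval. So on $(u_1,u_2)$ the function $w$ is a nonnegative combination of two exponentials, and $w'/w$ is nondecreasing. Applying $\partial+\alpha_2$ to (19) gives
$$
(\partial+\gamma_2)(\partial+\bar\gamma_2)\psi=\tfrac12\phi\,(w'/w-\rho_0).
$$
Therefore, for $u\in[u_1,u_2]$,
$$
\psi(u)=\frac12\int_{u_1}^u\frac{e^{-\gamma_2(u-r)}-e^{-\bar\gamma_2(u-r)}}{\bar\gamma_2-\gamma_2}\,\phi(r)\Big(\frac{w'(r)}{w(r)}-\rho_0\Big)dr .
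$$
Since $\psi>0$ just after $u_1$, we have $w'/w>\rho_0$ at points arbitrarily close to $u_1$. By monotonicity this holds on all of $(u_1,u_2)$. Then $\psi(u_2)>0$, a contradiction.

Thus $\mu|_{[0,t)}$ is carried by an interval with endpoints $s_1\le s_2$ on which $\psi(t-\cdot)=0$. If there are no such zeros, take $s_1=s_2=0$. In the interior of this interval, (19) gives $\phi=\ell_2+\ell_2*\psi$, which there is a constant multiple of $e^{-\alpha_2r}$. Hence $w=\ell_1^2/\phi^2$ is a multiple of $e^{\rho_0r}$, that is, $V'=-\rho_0V$. By (16), $\mu\ge0$ means $U\le(\lambda_2-\rho_0)V$ there.

Finally, an atom at $t$ changes only $V(t)$ in (4). The minimum of $(\Delta a+U(t))/(2\sqrt a)$ over $a\ge V(t-)$ is attained at $\max\{V(t-),U(t)/\Delta\}$. ∎

## 7. Proof of Theorem 4

We use one observation twice. If an excessive function $f=K_1*b$ is positive on $(0,1)$, then $b([0,1])>0$, and
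$$
f(t)\ge b([0,1])\,K_1(t)\quad\text{for almost every }t\ge1. \tag{20}
$$

**(a)** If $K_2=\chi K_1$ with $\chi$ nondecreasing, then $r_n*K_2\le\chi\cdot(r_n*K_1)\le K_2$. So $K_2$ is excessive, by Lemma 5.

Now take a general $\theta$ as in the statement. The kernel $e^{\theta t}K_1(t)$ is completely monotone, so it has a nonnegative resolvent of the first kind $\mathcal R_\theta$. Hence $e^{-\theta t}=K_1*(e^{-\theta\cdot}\mathcal R_\theta)$ is excessive. For $w=K_2*v$, the continuous function $e^{\theta t}w=(e^{\theta\cdot}K_2)*(e^{\theta\cdot}v)$ is also excessive.

Let $g\ge0$ be continuous, with $e^{2\theta t}g(t)$ nonincreasing. We claim that $D=\sqrt{g+w}-\sqrt g$ is excessive. Fix $t$, and put $a=e^{2\theta t}g(t)$ and $\Phi(z)=\sqrt{a+z}-\sqrt a$. For $s\le t$ we have $g(s)\ge ae^{-2\theta s}$, so
$$
D(s)\le e^{-\theta s}\,\Phi\big(e^{2\theta s}w(s)\big),
$$
with equality at $s=t$. The function $\Phi$ is the infimum of its affine majorants $A_0+A_1z$ with $A_0,A_1\ge0$. For each of them, Lemma 5 gives
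$$
(r_n*D)(t)\le A_0e^{-\theta t}+A_1e^{\theta t}w(t).
$$
Taking the infimum gives $(r_n*D)(t)\le D(t)$, which proves the claim.

The choice $g=0$ gives compatibility. The choice $g=g_2$ gives $f_v=f_0+\beta_2D$, and hence the formula for $T^*$.

**(b)** If $\gamma_2\le2\gamma_1$, put $\theta=\gamma_2/2$. Then $e^{\theta t}K_2\propto e^{-\theta t}$ is excessive, and (a) applies. Conversely, compatibility makes $\sqrt{K_2}\propto e^{-\gamma_2t/2}$ excessive. Then (20) forces $\gamma_2/2\le\gamma_1$.

**(c)** Sufficiency follows from (a). For necessity, let $\mathcal R_2$ be the resolvent of the first kind of $K_2$. Apply compatibility to $\mu=\mathcal R_2+\varepsilon\delta_H$. With $D_\varepsilon=\sqrt{1+\varepsilon K_2}-1$, the function
$$
t\mapsto\mathcal R((H,H+t])+(\mathcal R*D_\varepsilon)(t)
$$
agrees almost everywhere with a nondecreasing function. By (6), the first term is at most $tR(H)$, which tends to $0$ as $H\to\infty$. So $D_\varepsilon$ is excessive. As $\varepsilon\to0$, $2D_\varepsilon/\varepsilon\to K_2$ in $L^1_{\rm loc}$. Hence $K_2$ is excessive.

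**(d)** The two inequalities say exactly that $K_2/K_1$ is nondecreasing, so they are sufficient by (a).

If $\nu_1\le1$, compatibility makes $K_2$ excessive, by (c). Then (20) gives $\nu_2\le\nu_1$. Moreover $0\le\mathcal A_1k_2(0)=\lambda_1-\lambda_2=\nu_1/\delta_1-\nu_2/\delta_2$.

If $\nu_1>1$, use compatibility to write $y:=\sqrt{K_2*1_{[0,H]}}=K_1*b$. On $[1,H]$ we have $y\ge c_1:=(\int_0^1K_2)^{1/2}$. Hence $c_1(H-1)\le\|K_1\|_{L^1}\,b([0,H])$. For almost every $t\in[2H,3H]$,
$$
\sqrt{HK_2(H)}\ge y(t)\ge K_1(3H)\,b([0,H]).
$$
Letting $H\to\infty$ gives $(1-\nu_2)/2\ge1-\nu_1$, as required.

**(e)** The equivalence follows from (a), (c) and (20). If $T^*>0$, then (15) holds on some interval of positive length. Both kernels are homogeneous, so by rescaling time it holds on every interval. The kernels are then compatible. ∎

## 8. Three examples

**A four-factor family.** Let $K_2\propto e^{-t}+e^{-9t}$ and $K_1\propto e^{-(s-2)t}+e^{-(s+2)t}$, with $2<s\le\frac92$. The necessary rate condition of [GJJ1] is $s\ge\frac52$, and its sufficient rate condition is $s\ge\frac92$.

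Here $\lambda_1=\alpha_1=s$, $a_1=4$, $\lambda_2=\alpha_2=5$ and $a_2=16$. So $\rho=1$, $x_*=4$ and $y_*=8/(2s-1)<x_*$. Theorem 3 gives $\kappa=16/(2s-1)^2$. For every admissible history, volatility is therefore nonnegative for all time if and only if
$$
(2s-5)(2s-1)^2\ge16,\qquad\text{that is,}\qquad s\ge2.859\ldots
$$

**A finite positive critical time.** Let $K_1\propto e^{-t}+e^{-3t}$ and $K_2\propto e^{-3t}$, with $g_1=0$ and $g_2(t)=g_2(0)e^{-3t}>0$. Then $\Delta=1$, $\ell_1(r)=e^{-2r}$, $U=0$ and $\mathcal A_1\beta_0\ge0$. Also $V(t-r)\le e^{3r}V(t)$, so
$$
\mathcal D_t^{g_2}(\mu)\ge\sqrt{V(t)}\,\Big(\frac12-\int_0^te^{-r/2}dr\Big).
$$
Equality holds for $\mu=A\delta_0$, with $A$ arbitrarily large. Theorem 2(c) gives
$$
T^*=2\log\tfrac43 .
$$
The price is a bounded martingale on $[0,2\log\frac43]$ and a strict local martingale on every longer interval. The negativity criterion of [GJJ1] detects only cases with $T^*=0$.

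**An explicit endpoint, including rough kernels.** Let $K_2=K_1$, and let $g_1,g_2$ be constant. Theorem 4(a) gives $T^*=\infty$. With $V=g_2+K_1*v$ we have $\int_0^Tv=(\mathcal R*(V-g_2))(T)$. So the functional defining $B(T)$ equals
$$
\Big(\mathcal R*\Big[\frac{\beta_0+\beta_1g_1+\beta_2\sqrt V}{c}-\frac{V-g_2}2\Big]\Big)(T).
$$
Over $V\ge g_2$, the bracket is maximal at the constant $\max\{g_2,\beta_2^2/c^2\}$. This constant is approached by taking $v$ to be a multiple of $n(1-1*r_n)$, whose convolution with $K_1$ is $1*r_n\to1$. Hence
$$
\operatorname{ess\,sup}S_T=S_0\exp\Big(\mathcal R([0,T])\Big[\frac{\sigma_0}c+\frac12\Big(\frac{\beta_2}c-\sqrt{g_2}\Big)_+^2\Big]\Big).
$$
Whenever $g_2>0$, this is strictly smaller than the bound of [GJJ1, Theorem 1].
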